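\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\inv{\operatorname{inv}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\cE{\mathcal E}

\begin{document}
\title[Counting antichains of words]
{The Largest Mahonian Number Counts the Antichains of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The words with $a_i$ letters of type $i$, $1\le i\le m$, form a poset under the
weak order, and its level sizes are the coefficients of the $q$-multinomial. We
solve Dedekind's problem for this poset on the logarithmic scale. The base two
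logarithm of the number of antichains is asymptotic to the largest coefficient
exactly when the number of letters outside a most frequent type tends to
infinity. This is also the condition under which Canfield, Janson and Zeilberger
proved the number of inversions to be asymptotically normal. The proof rests on
an explicit flow along the covering relations. As applications we find, on the
same scale, the numbers of shifted hypergraphs, of shifted complexes (regular
Boolean functions) and of shifted maximal intersecting families. We also find
the leading term at the top of the tower for the two-color Ramsey numbers of
monotone paths, in every uniformity $k\ge4$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The best understood of all graded posets is the \emph{Boolean lattice} of
subsets of an $n$-set. Its levels are counted by the binomial coefficients, and
by Sperner's theorem no antichain is larger than the largest level, of size
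$w=\binom n{\lfloor n/2\rfloor}$. Every subset of that level is an antichain, so
there are at least $2^w$ antichains. \emph{Dedekind's problem} asks how many
there are in all, and a famous theorem of Kleitman \cite{Kleitman} says that the
obvious bound has the right exponent: the number is $2^{(1+o(1))w}$.

What happens if the binomial distribution is replaced by the \emph{Mahonian}
one? Let $W$ be the set of words with $a_1$ 1's, \dots, $a_m$ $m$'s, where
$m\ge2$ and all $a_j\ge1$. Following Canfield, Janson and Zeilberger \cite{CJZ},
put
\[
N:=a_1+\dots+a_m,\qquad a^*:=\max_j a_j,\qquad N_*:=N-a^* .
\]
Say that $y$ \emph{covers} $x$, written $x\lessdot y$, if $y$ arises from $x$ by
exchanging two adjacent letters $x_k<x_{k+1}$. These relations generate the
\emph{weak order} on $W$. It is graded by the number of inversions $\inv(x)$,
which runs from $0$ to $R:=\sum_{i<j}a_ia_j$, and its level sizes are the
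coefficients of $\binom{N}{a_1,\dots,a_m}_q$. If all $a_j=1$ we get the weak
order on permutations. If $m=2$ we get Young's lattice $L(a_1,a_2)$ of
partitions inside a rectangle.

Let $M$ be the number of inversions of a uniformly random word, $\mu=R/2$ its
mean and $\sigma^2$ its variance. We need two facts from \cite{CJZ} (Lemma~3.1
and Theorem~1.2 there). First,
\begin{equation}\label{sigma}
N^2N_*/36\le\sigma^2\le N^2N_*/6 .
\end{equation}
Second, $(M-\mu)/\sigma$ tends to the standard normal distribution whenever
$N_*\to\infty$. For later work on the coefficients see \cite{MPP,Ono}.

Write $\alpha(P)$ for the number of antichains of a poset $P$. This is also the
number of its \emph{ideals} (down-closed sets). If $P$ is graded, write $w(P)$
for the size of its largest level. Our main result is:

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that, for all $a_1,\dots,a_m$ with
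$N_*\ge2$,
\begin{equation}\label{main}
1+\frac{4^{-N_*}}{2N_*}\le\frac{\log_2\alpha(W)}{w(W)}
\le1+C\sqrt{\frac{\log N_*}{N_*}} .
\end{equation}
Thus $\log_2\alpha(W)\sim w(W)$ if and only if $N_*\to\infty$, and in that case
\begin{equation}\label{main2}
\log_2\alpha(W)\sim\frac1{\sqrt{2\pi}\,\sigma}\binom{N}{a_1,\dots,a_m}.
\end{equation}
\end{theorem}

The number of types may be fixed or may grow, and $a^*$ may be arbitrarily large
in terms of $N_*$.

\begin{remark}
The upper bound and \eqref{main2} remain true for any stronger order in which
the levels are still antichains, for example the Bruhat order on words.
\end{remark}

The two-letter case has a life of its own. A family of $k$-subsets of
$[n]=\{1,\dots,n\}$ is \emph{shifted} if it is closed under replacing an element
of a member by a smaller element not in that member. Encode a subset as the word
with 1's in its positions and 2's elsewhere. The shifted families are then the
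ideals of $L(k,n-k)$, and $\sigma^2=k(n-k)(n+1)/12$.

\begin{corollary}\label{Cshift}
If $\min(k,n-k)\to\infty$, the base two logarithm of the number of shifted
families of $k$-subsets of $[n]$ is asymptotic to
\[
\sqrt{\frac{6}{\pi k(n-k)n}}\,\binom nk .
\]
\end{corollary}

If sets of all sizes are allowed, and the family is also closed under taking
subsets, we have a \emph{shifted complex}. These correspond to the \emph{regular
Boolean functions} of $n$ variables or, apart from two trivial cases, to the
\emph{complete simple games} with $n$ voters. Their enumeration is discussed in
\cite{PS,KT}; Peled and Simeone \cite{PS} gave a lower bound of order
$2^nn^{-3/2}$ for the logarithm.

\begin{theorem}\label{Tcomplex}
The base two logarithm of the number of shifted complexes on $[n]$ is asymptotic
to $\sqrt{6/\pi}\;2^nn^{-3/2}$.
\end{theorem}

Next let $r_k(n)$ be the least $r$ such that every 2-coloring of the $k$-subsets
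of $[r]$ contains a monochromatic \emph{monotone path} with $n$ edges. Such a
path is an increasing sequence of $n+k-1$ vertices, and its edges are the sets of
$k$ consecutive terms. The values $r_2(n)=n^2+1$ and $r_3(n)=\binom{2n}n+1$ are
the two classical theorems of Erd\H os and Szekeres. For $k\ge4$, Moshkovitz and
Shapira \cite{MS} showed that the $(k-3)$-fold base two logarithm of $r_k(n)$ is
$4^{n+o(n)}$.

\begin{corollary}\label{Cramsey}
For every fixed $k\ge4$, the $(k-3)$-fold base two logarithm of $r_k(n)$ is
asymptotic to $\dfrac{\sqrt3}{\pi}\,\dfrac{4^n}{n^2}$.
\end{corollary}

Here is what was known. No antichain of $W$ is larger than $w(W)$. This is due to
Stanley \cite{Stanley} for two letters (see also Proctor \cite{Proctor}), to
Gaetz and Gao \cite{GG} for permutations, and to Gaetz and Tung \cite{GT} in
general. With Dilworth's theorem it gives $\log_2\alpha(W)=O(w(W)\log N)$, and
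we know of no better general bound. Kleitman's theorem has been extended to
products of chains in a series of papers \cite{NSS,PZ,PST}, and the closest
result to ours is that of Falgas-Ravry, R\"aty and Tomon \cite{FRT}, which is
uniform in the length of the chains. Their proof combines the container method
of Kleitman and Winston \cite{KW} with a well spread flow that exists thanks to
the normalized matching property. That property fails in general for $W$, since
some words below the middle have a single upper cover.

We keep the idea of combining containers with a flow, but use a flow whose
throughput is only approximately constant. It is described in
Section~\ref{S:flow}, together with an inequality that turns any such flow into
a robust form of Sperner's theorem. Section~\ref{S:general} contains a general
counting theorem, and Section~\ref{S:proof} checks its hypotheses for words. The
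applications are in Section~\ref{S:appl}, and the lower bound in \eqref{main} is
in Section~\ref{S:final}.

We expect that the lower bound is nearer to the truth, but we have no proof.

\begin{conj}
For some $c>0$, we have $\log_2\alpha(W)=\bigl(1+O(e^{-cN_*})\bigr)w(W)$
uniformly for $N_*\ge2$.
\end{conj}

\section{A flow on words}\label{S:flow}

Let $P$ be a finite graded poset with rank function $\rho:P\to\{0,\dots,R\}$,
where $R\ge1$. Given weights $c(x,y)\ge0$ on the covers $x\lessdot y$, put
\[
E^+(x):=\sum_{y\gtrdot x}c(x,y),\qquad E^-(x):=\sum_{y\lessdot x}c(y,x),\qquad
T(x):=\max\bigl(E^+(x),E^-(x)\bigr).
\]
We call $T$ the \emph{throughput}. We call $c$ a \emph{balanced flow} if
\begin{equation}\label{bal}
E^+(x)-E^-(x)=R-2\rho(x)\qquad\text{for all }x\in P .
\end{equation}

For a word $x$ define
\[
s_k(x):=\sum_{l>k}\sgn(x_k-x_l),\qquad g_k(x):=s_{k+1}(x)-s_k(x).
\]
Written out, for $1\le k<N$,
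\begin{equation}\label{gk}
g_k(x)=\sgn(x_{k+1}-x_k)+\sum_{l>k+1}\bigl(\sgn(x_{k+1}-x_l)-\sgn(x_k-x_l)\bigr).
\end{equation}

\begin{lemma}\label{Lflow}
If $y$ covers $x$ by an exchange in positions $k$ and $k+1$, let
$c(x,y):=k\,g_k(x)$. This is a balanced flow on $W$, and
\[
S(x):=E^+(x)+E^-(x)=\sum_{k=1}^{N-1}k\,|g_k(x)| .
\]
\end{lemma}

\begin{proof}
By \eqref{gk}, $g_k(x)$ has the sign of $x_{k+1}-x_k$, and it is negated when
these two letters are exchanged. Hence $E^+(x)$ is the sum of the positive
numbers $kg_k(x)$, and $-E^-(x)$ is the sum of the negative ones. This gives the
formula for $S$. Since $s_N=0$, summation by parts gives
\[
E^+(x)-E^-(x)=\sum_{k=1}^{N-1}k(s_{k+1}-s_k)=-\sum_{k=1}^{N}s_k=R-2\inv(x).
\qedhere
\]
\end{proof}

\begin{remark}
These weights are modeled on the $\mathfrak{sl}_2$-actions used to prove the
Sperner property. For two letters they are the numbers $k(N-k)$ of
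\cite{Proctor}, and for permutations they are products of the raising and
lowering coefficients of \cite{GG}. We use no representation theory.
\end{remark}

Return to a general $P$ with a balanced flow, and let $M$ be the rank of a
uniformly random element. Summing \eqref{bal} over $P$ shows that the mean of
$M$ is $\mu=R/2$. Let $\sigma^2$ be its variance. Multiply \eqref{bal} by
$\mu-\rho(x)$ and sum again. On the left each cover contributes its weight once,
so
\begin{equation}\label{tau}
\frac1{|P|}\sum_xE^+(x)=\frac1{|P|}\sum_xE^-(x)=\tau,\qquad
\text{where }\tau:=2\sigma^2 .
\end{equation}
The total strength of the sources of the flow is
\begin{equation}\label{Lambda}
\Lambda:=\sum_x\max\bigl(R-2\rho(x),0\bigr)=|P|\,\E|M-\mu| .
\end{equation}

The flow defines a measure $\nu$, of total mass $\Lambda$, on saturated chains.
Start at $x$ with mass $\max(R-2\rho(x),0)$. From any element $x$, step to
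$y\gtrdot x$ with probability $c(x,y)/T(x)$, and stop with the remaining
probability. By induction on the rank, the chains containing $x$ have mass
$T(x)$, and the chains containing a cover $x\lessdot y$ have mass $c(x,y)$.

Say that a set $A\subseteq P$ has \emph{degree at most $D$} if each of its
elements lies strictly above at most $D$ of its elements. Antichains are the
sets of degree $0$.

\begin{lemma}\label{Lsperner}
Let $A\subseteq P$ have degree at most $D$. Suppose that all weights are at most
$b$, and that $T\ge t>0$ at every element of $A$ and at every upper cover of such
an element. Then
\[
|A|\le\frac\Lambda t\Bigl(1+\frac{bD}t\Bigr).
\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by $A$, and let $\cE$ be the set of covers
$x\lessdot z$ with $x\in A$ and $z\in I$.

Fix a saturated chain $\gamma$. We claim that at most $D$ pairs $(x,z)\in\cE$
have $z\in\gamma$. Distinct such pairs have distinct $x$, because $\gamma$ has at
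most one element of each rank. If there are any such pairs, choose $y\in A$ with
$y\ge\max(\gamma\cap I)$. Then every one of these $x$ lies strictly below $y$,
and the claim follows. Integrating it with respect to $\nu$, we get
\[
t\,|\cE|\le\sum_{(x,z)\in\cE}T(z)\le D\Lambda .
\]

On the other hand, each element of $\gamma\cap A$ except the largest is followed
in $\gamma$ by an element of $I$. So $|\gamma\cap A|$ exceeds by at most one the
number of covers from $\cE$ that $\gamma$ uses. Integrating again, we get
$t|A|\le\Lambda+b|\cE|$, and the lemma follows.
\end{proof}

\section{A general counting theorem}\label{S:general}

Two difficulties remain. Lemma~\ref{Lsperner} says nothing about elements of
small throughput. Also, $|W|/w(W)$ is not bounded in terms of $N_*$, so neither
these elements nor the number of rounds of the container method can be
controlled by cardinality alone. One device deals with both.

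A \emph{plane piece of side $s$} in $P$ is a subset $Q$ together with an
injection $\varphi:Q\to[s]^2$ such that $\varphi(x)\le\varphi(y)$, in the
product order, implies $x\le y$. A single element is a plane piece of side~1.

A \emph{sketch} of a set $I$ is a pair $(J,U)$ with $I\setminus U=J$. It
determines $I$ outside the \emph{undecided set} $U$.

\begin{lemma}\label{Lpiece}
Let $Q$ be a plane piece of side $s$, and let $h\ge1$ be an integer.
\begin{enumerate}
\item[(i)] $Q$ is a union of at most $s$ chains.
\item[(ii)] As $I$ runs over the ideals of $P$, there are at most $4^s$ different
sets $I\cap Q$.
\item[(iii)] There is a list of at most $2^{4s/h}$ pairs $(J,U)$, each with
$|U|\le4sh$, that contains a sketch of every such set $I\cap Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the preimages of the rows. For (ii), let $I'$ be the ideal of
$[s]^2$ generated by $\varphi(I\cap Q)$. Then $I\cap Q=\varphi^{-1}(I')$, and
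$[s]^2$ has $\binom{2s}s\le4^s$ ideals.

In (iii), if $s\le h$ the single pair $(\emptyset,Q)$ will do. Otherwise cut
$[s]^2$ into an $n\times n$ array of blocks with sides at most $h$, where
$n=\lceil s/h\rceil\le2s/h$. Call a block \emph{full} if it lies in $I'$. The
full blocks form an ideal of $[n]^2$, so there are at most $4^n\le2^{4s/h}$
possibilities for them. If block $(i+1,j+1)$ meets $I'$, then block $(i,j)$ is
full. Hence, on each of the $2n-1$ diagonals, all blocks after the first one that
is not full are disjoint from $I'$. Let $U$ be the preimage of these first
blocks, and $J$ the preimage of the full ones. Then $|U|\le2nh^2\le4sh$.
\end{proof}

For $K\ge2$ put
\[
\delta:=\sqrt{(\log K)/K},
\]
and note that $\delta\ge1/K$.

\begin{theorem}\label{Tgeneral}
Fix $C_0\ge1$, and let $K$ be sufficiently large in terms of $C_0$. Let $P$ be a
graded poset with a balanced flow, and write $w=w(P)$. Call $x$ \emph{deviant}
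if $|T(x)-\tau|>C_0\delta\tau$. Assume the following.
\begin{enumerate}
\item[(H1)] $T\le C_0\tau$ everywhere, and for every cover $x\lessdot y$ both
$c(x,y)$ and $|T(x)-T(y)|$ are at most $C_0\tau/K$.
\item[(H2)] $P$ is covered by a family of plane pieces whose sides add up to at
most $K^3w$. The sides of those pieces that contain a deviant element add up to
at most $w/K$.
\end{enumerate}
Then, with implied constants depending only on $C_0$:
\begin{enumerate}
\item[(a)] $w=(1+O(\delta))\,|P|\,\E|M-\mu|/(2\sigma^2)$;
\item[(b)] a set of degree at most $D$ has at most $(1+O(\delta+D/K))\,w$
elements;
\item[(c)] there is a list of $2^{O(\delta w)}$ pairs $(J,U)$, each with
$|U|\le(1+O(\delta))w$, that contains a sketch of every ideal of $P$.
\end{enumerate}
In particular, $\log_2\alpha(P)=(1+O(\delta))\,w$.
\end{theorem}

\begin{proof}
Let $B$ be the union of the pieces that contain a deviant element, and let
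$G:=P\setminus B$. Put
\[
t:=(1-2C_0\delta)\tau,\qquad u:=\Lambda/t,\qquad \kappa:=\frac{tK}{C_0\tau}.
\]
For large $K$ we have $K/(2C_0)\le\kappa\le K$. By (H1), $T\ge t$ at the elements
of $G$ and at their upper covers. So if $A$ has degree at most $D$,
Lemma~\ref{Lsperner} gives
\begin{equation}\label{AG}
|A\cap G|\le u\,(1+D/\kappa).
\end{equation}
Such an $A$ meets every chain in at most $D+1$ elements, so (H2) and
Lemma~\ref{Lpiece}(i) give
\begin{equation}\label{AB}
|A\cap B|\le(D+1)\,w/K .
\end{equation}

Applied to a largest level, with $D=0$, these two inequalities show that
$w\le u+w/K$. For the opposite direction, let $j$ be the largest integer below
$R/2$. Summing \eqref{bal} over all ranks up to $j$, and using \eqref{AB} for the
level of rank $j$, we find
\[
\Lambda=\sum_{\rho(x)=j}E^+(x)\le(1+C_0\delta)\tau w+C_0\tau w/K .
\]
Hence $u=(1+O(\delta))w$. Now (a) follows from \eqref{tau} and \eqref{Lambda},
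and (b) follows from \eqref{AG} and \eqref{AB}.

To prove (c), we describe an arbitrary ideal $I$ in stages and count the bits
that we use.

First we specify $I$ exactly on each piece that contains a deviant element. By
Lemma~\ref{Lpiece}(ii) this takes at most $2w/K$ bits. On every other piece we
give the sketch of Lemma~\ref{Lpiece}(iii) with $h=\lceil K^4\rceil$, which takes
at most $4w/K$ bits in all. The set $U$ that is still undecided lies in $G$, and
\[
|U|\le4hK^3w\le K^8u .
\]

Next we shrink $U$ by the algorithm of Kleitman and Winston \cite{KW}. For
$i\ge0$ let
\[
D_i:=2^i\delta\kappa,\qquad u_i:=u\,(1+2^i\delta),
\]
and let $\ell$ be least with $2^\ell\delta\ge K^8$. Then $\ell=O(\log K)$, and
$1\le D_i\le2K^9$ for $i\le\ell$. At present $|U|\le u_\ell$. We perform rounds
$i=\ell-1,\dots,0$, and round $i$ reduces the size of $U$ from at most $u_{i+1}$
to at most $u_i$.

As long as $|U|>u_i$, inequality \eqref{AG} shows that some $y\in U$ lies
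strictly above more than $D_i$ elements of $U$. Take the first such $y$ in a
fixed ordering of $P$. If $y\notin I$, remove $y$ from $U$. If $y\in I$,
\emph{record} $y$, and remove from $U$ both $y$ and everything below it; all
these elements belong to $I$.

Given the set $U$ at the start of the round, the set of recorded elements
determines the whole round. It is a subset of $U$ with at most $|U|/D_i$
elements. The number of such subsets is at most $(eD_i)^{|U|/D_i}$, so the round
takes at most $(u_{i+1}/D_i)\log_2(eD_i)$ bits. All the rounds together take
\[
O(\log K)\sum_{i=0}^{\ell-1}\frac{u\,(1+2^{i+1}\delta)}{2^i\delta\kappa}
=O\Bigl(\frac{u\log K}{\delta K}+\frac{u\log^2K}{K}\Bigr)=O(\delta w)
\]
bits. At the end $|U|\le u_0=(1+O(\delta))w$, which proves (c).

Finally, a pair $(J,U)$ is a sketch of at most $2^{|U|}$ sets, while
$\alpha(P)\ge2^w$.
\end{proof}

\section{A proof of Theorem \ref{T1}}\label{S:proof}

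Throughout this section $K:=N_*\ge2$ and $w:=w(W)$, and the flow is that of
Lemma~\ref{Lflow}. Fix a most frequent letter $z$, and call the $K$ occurrences
of the other letters the \emph{minority letters}. By \eqref{sigma},
\begin{equation}\label{N2}
N^2\le18\,\tau/K .
\end{equation}
Since $E^+-E^-$ lies in $[-R,R]$ and $R\le N^2/2$, we also have
\begin{equation}\label{TS}
0\le T(x)-S(x)/2\le N^2/4 .
\end{equation}

\begin{lemma}\label{Llip}
All weights are at most $2N^2$, and $T\le4KN^2$. Exchanging the letters in any
two positions, adjacent or not, changes $S$ by at most $10N^2$ and $T$ by at most
$6N^2$.
\end{lemma}

\begin{proof}
By \eqref{gk}, $k|g_k|\le2N^2$. Moreover $g_k=0$ unless position $k$ or $k+1$
holds a minority letter, so $T\le S\le4KN^2$.

Exchange the letters in positions $p$ and $q$. The at most four terms $k|g_k|$
with $k\in\{p-1,p,q-1,q\}$ change by at most $2N^2$ each. For any other $k$ the
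letters $x_k$ and $x_{k+1}$ are unchanged. Then only the summands $l=p$ and $l=q$
in \eqref{gk} can change, each by at most $2$. So $S$ changes by at most
$8N^2+\sum_{k<N}4k\le10N^2$. The bound for $T$ follows from \eqref{TS}.
\end{proof}

\begin{lemma}\label{Lconc}
For a uniformly random word, $\P\bigl(|T-\tau|>600\,\delta\tau\bigr)\le2K^{-15}$.
\end{lemma}

\begin{proof}
Label the minority letters, and reveal their positions one at a time. Suppose
that the first $i-1$ positions are known, and let $p$ and $q$ be two possible
values of the $i$th. Exchanging the contents of positions $p$ and $q$ is a
bijection between the two conditional sample spaces. By Lemma~\ref{Llip}, the
Doob martingale of $S$ therefore has $K$ increments, each at most $10N^2$ in
absolute value. Its mean is $2\tau$ by \eqref{tau}. Azuma's inequality
\cite[Section~2.4]{JLR} and \eqref{N2} give
\[
\P\bigl(|S-2\tau|\ge1000\,\delta\tau\bigr)
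\le2\exp\Bigl(-\frac{10^6\delta^2\tau^2}{200\,KN^4}\Bigr)
\le2e^{-15\delta^2K}=2K^{-15}.
\]
It remains to use \eqref{TS}, noting that $N^2/4\le5\tau/K\le5\delta\tau$.
\end{proof}

The plane pieces come from letting two minority letters slide through the copies
of $z$ around them.

\begin{lemma}\label{Lcover}
$W$ is covered by a family of plane pieces with the following properties.
\begin{enumerate}
\item[(i)] $T$ varies by at most $12N^2$ on each piece.
\item[(ii)] For every $X\subseteq W$, the sides of the pieces contained in $X$
add up to at most $8K^{5/2}w\,|X|/|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le j\le K-1$. Write a word as
\[
x=x'\,z^{i_0}\,\beta\,z^{i_1}\,\beta'\,z^{i_2}\,x'',
\]
where $\beta$ and $\beta'$ are its $j$th and $(j+1)$st minority letters, $x'$
does not end in $z$, and $x''$ does not begin with $z$. Put $s:=i_0+i_1+i_2+1$.
Let $Q_j(x)$ be the set of words obtained by changing $i_0,i_1,i_2$ while keeping
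their sum. For fixed $j$ these sets partition $W$, and $|Q_j(x)|=s(s+1)/2$.

Use the coordinates $v:=i_0$ and $v':=i_0+i_1$, which range over the triangle
$0\le v\le v'\le s-1$. Increasing $v$ by one is an upward cover if $\beta<z$, and
a downward cover if $\beta>z$. The same holds for $v'$ and $\beta'$. We can pass
from any point of the triangle to any other, without leaving the triangle, by
changing one coordinate monotonically and then the other: change $v'$ first if it
has to increase, and $v$ first otherwise. Consequently, after reflecting those
coordinates whose letters exceed $z$, we have made $Q_j(x)$ a plane piece of side
$s$. Each of the two changes amounts to at most one exchange of two letters, so
(i) follows from Lemma~\ref{Llip}.

Our family consists of the pieces $Q_j(x)$ with $s\ge N/K$. Every copy of $z$ in
$x$ is counted in $i_0+i_1+i_2$ for at least one $j$. So for some $j$ we have
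$s\ge1+(N-K)/(K-1)\ge N/K$, and the family covers $W$.

A piece $Q$ in the family has $s\le2|Q|/s\le2K|Q|/N$, and each word lies in fewer
than $K$ pieces. Hence the sum in (ii) is at most $2K^2|X|/N$. By Chebyshev's
inequality and \eqref{sigma},
\[
\tfrac34|W|\le(4\sigma+1)\,w\le3N\sqrt K\,w .
\]
Thus $1/N\le4\sqrt K\,w/|W|$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{main}, and of \eqref{main2}]
We check the hypotheses of Theorem~\ref{Tgeneral} with $C_0=1000$, for large $K$.
Hypothesis (H1) follows from Lemma~\ref{Llip} and \eqref{N2}. The first part of
(H2) is Lemma~\ref{Lcover}(ii) with $X=W$. On each piece, $T$ varies by at most
$12N^2\le216\,\delta\tau$. So a piece with a deviant element is contained in
\[
X:=\{x:|T(x)-\tau|>600\,\delta\tau\}.
\]
By Lemmas \ref{Lconc} and \ref{Lcover}, the sides of these pieces add up to at
most $16K^{-25/2}w\le w/K$.

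Theorem~\ref{Tgeneral} now gives the upper bound for all $K$ beyond an absolute
constant. For the remaining $K\ge2$, Lemmas \ref{Lpiece}(ii) and \ref{Lcover}(ii)
give $\log_2\alpha(W)\le16K^{5/2}w$, and we enlarge $C$ accordingly.

Let $K\to\infty$. The variables $(M-\mu)/\sigma$ have second moment one and
converge to the standard normal distribution, so
$\E|M-\mu|\sim\sigma\sqrt{2/\pi}$. By Theorem~\ref{Tgeneral}(a),
$w\sim|W|/(\sqrt{2\pi}\,\sigma)$, which gives \eqref{main2}.
\end{proof}

Corollary~\ref{Cshift} is the case $m=2$ of \eqref{main2}.

\begin{remark}
We have also proved Theorem~\ref{Tgeneral}(b) for words: when $N_*$ is large, a
set of degree at most $D$ has at most $(1+O(\delta+D/N_*))\,w$ elements. The term
$D/N_*$ cannot be replaced by $o(D/N_*)$, since two adjacent levels form a set of
degree at most $2N_*$.
\end{remark}

\section{Three applications}\label{S:appl}

\subsection{Shifted complexes}

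Order the subsets of $[n]$ by declaring two kinds of covers: adding the element
$1$, and replacing an element $k<n$ by $k+1$ when $k+1$ is absent. This is the
poset $M(n)$ of \cite{Stanley,Proctor}. Its ideals are the shifted complexes. The
rank of a set is the sum of its elements, so $R=n(n+1)/2$ and
$\sigma^2=n(n+1)(2n+1)/24$.

\begin{proof}[Proof of Theorem \ref{Tcomplex}]
We use the weights of Proctor's $\mathfrak{sl}_2$-action. Give the first kind of
cover the weight $c_0:=R$, and the move from $k$ to $k+1$ the weight
$c_k:=n(n+1)-k(k+1)$. If $\xi_1,\dots,\xi_n$ are the indicators of a set, then
\begin{align*}
E^+-E^-&=c_0(1-2\xi_1)+\sum_{k=1}^{n-1}c_k(\xi_k-\xi_{k+1})
=R-2\sum_{k=1}^nk\xi_k,\\
S:=E^++E^-&=c_0+\sum_{k=1}^{n-1}c_k|\xi_k-\xi_{k+1}| .
\end{align*}
So the flow is balanced.

Take $K=n$ and $C_0=1000$. We have $\tau\ge n^3/6$, all weights are at most
$2n^2$, and $0\le T-S/2\le R/2$. Changing one $\xi_k$ changes $S$ by at most
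$4n^2$, and a cover changes at most two of them. This gives (H1). For a uniformly
random set the $\xi_k$ are independent, and Azuma's inequality shows as in
Lemma~\ref{Lconc} that the set is deviant with probability at most $2n^{-15}$.
Since $2^n\le(R+1)w\le n^3w$, hypothesis (H2) holds with the single elements as
pieces.

The rank $\sum k\xi_k$ is asymptotically normal by Lyapunov's theorem. Hence
Theorem~\ref{Tgeneral} gives
\[
\log_2\alpha(M(n))\sim w\sim\frac{2^n}{\sqrt{2\pi}\,\sigma}
\sim\sqrt{\frac6\pi}\,\frac{2^n}{n^{3/2}}.\qedhere
\]
\end{proof}

\subsection{Monotone paths}

Let $P_2:=[n]^2$, and let $P_{k+1}$ be the set of ideals of $P_k$, ordered by
inclusion. Moshkovitz and Shapira \cite{MS} proved that
\[
r_k(n)=|P_k|+1\qquad(k\ge2);
\]
see also Milans, Stolee and West \cite{MSW}.

\begin{proof}[Proof of Corollary \ref{Cramsey}]
Since $P_3=L(n,n)$, Theorem~\ref{T1} gives
\begin{equation}\label{square}
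\log_2|P_4|\sim w(L(n,n))\sim\sqrt{\frac3{\pi n^3}}\binom{2n}n
\sim\frac{\sqrt3}\pi\,\frac{4^n}{n^2}.
\end{equation}
This is the case $k=4$, and it shows that $\log|P_3|=o(\log|P_4|)$. For $k\ge4$
the poset $P_k$ has $|P_{k-1}|+1$ levels, whence
\[
\frac{|P_k|}{|P_{k-1}|+1}\le\log_2|P_{k+1}|\le|P_k| .
\]
If $\log|P_{k-1}|=o(\log|P_k|)$, this yields
$\log_2\log_2|P_{k+1}|\sim\log_2|P_k|$, and therefore also
$\log|P_k|=o(\log|P_{k+1}|)$. The corollary follows by induction on $k$.
\end{proof}

\subsection{Intersecting families}

A family of $k$-subsets of $[2k]$ is a maximal intersecting family exactly when
it contains one set from each complementary pair. The shifted ones were studied
by Barber \cite{Barber}.

\begin{theorem}
The base two logarithm of the number of shifted maximal intersecting families of
$k$-subsets of $[2k]$ is asymptotic to $\dfrac{\sqrt3}{2\pi}\,\dfrac{4^k}{k^2}$.
\end{theorem}

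\begin{proof}
Let $w:=w(L(k,k))$. For a word $x$, let $\bar x$ be the word with the two letters
interchanged. We are counting the ideals that contain exactly one of $x,\bar x$
for every $x$. By \eqref{square} we must show that there are $2^{(1/2+o(1))w}$ of
them.

A sketch $(J,U)$ decides every pair $\{x,\bar x\}$ that is not contained in $U$.
So it is a sketch of at most $2^{|U|/2}$ of our ideals, and
Theorem~\ref{Tgeneral}(c) gives the upper bound.

For the lower bound put $\eta(x):=2\inv(x)-k^2+\theta(x)$. Here $\theta:=0$ if
$k$ is even. If $k$ is odd, $\theta(x):=1$ when $x_1=2$ and $\theta(x):=-1$ when
$x_1=1$. The function $\eta$ is strictly increasing, and
$\eta(\bar x)=-\eta(x)$. Take all words with $\eta<0$, together with one word
from each pair in $Z:=\{\eta=0\}$. This gives $2^{|Z|/2}$ ideals of the required
kind.

For even $k$, the set $Z$ is the middle level. For odd $k$, deleting the first
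letter shows that $|Z|$ is twice the size of the level of $L(k,k-1)$ at distance
$(k+1)/2$ below the middle. The local limit theorem \cite[Theorem~4.5]{CJZ}
applies to both rectangles. It says that a level at distance $o(\sigma)$ from the
middle contains a fraction $(1+o(1))/(\sqrt{2\pi}\,\sigma)$ of all words. Since
$\sigma$ has order $k^{3/2}$, in both cases $|Z|\sim w$.
\end{proof}

\section{Final comments}\label{S:final}

It remains to prove the lower bound in \eqref{main}. Reversal of words shows that
the level sizes are symmetric, so there is a largest level $Y$ of positive rank.
Let $X$ be the level just below it. Every word has at most $2N_*$ upper covers,
and every word in $Y$ has a lower cover. Hence $|X|\ge w/(2N_*)$, where $w=|Y|$.
Any subset $X'\subseteq X$, together with any set of words of $Y$ that cover no
word of $X'$, is an antichain. Therefore
\[
\alpha(W)\ge\sum_{X'\subseteq X}2^{\,w-2N_*|X'|}
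=2^w\bigl(1+4^{-N_*}\bigr)^{|X|}.
\]
Since $\log_2(1+y)\ge y$ for $0\le y\le1$, the lower bound follows. This
completes the proof of Theorem~\ref{T1}.

So when $N_*$ stays bounded, Kleitman's theorem fails for words, just as the
central limit theorem does. Two classical formulas show what happens instead. The
lattice $L(2,n)$ has $2^{n+1}$ ideals, so the ratio in \eqref{main} tends to $2$.
The ideals of $L(3,n)$ are the totally symmetric plane partitions in a cube of
side $n+1$, and Stembridge's formula \cite{Stembridge} gives the limit
$2\log_2(27/16)\approx1.51$.

Finally, our proof needs no symmetric chain decomposition of $L(m,n)$; for
Stanley's conjecture that one exists, see \cite{Stanley,Wen}. A balanced flow
with concentrated throughput takes its place. Such flows are supplied by
$\mathfrak{sl}_2$-actions on many other posets, for instance on the plane
partitions in a box. Checking (H1) and (H2) there would extend
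Corollary~\ref{Cramsey} to three colors. We have not done this.

\end{document}
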